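\documentclass[a4paper, 11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

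\title{\vspace{-\baselineskip}\sffamily\bfseries Hilbert irreducibility in degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on a smooth quasi-projective scheme over $\Z[1/n]$, with $n$ odd, every non-zero class in the second cohomology of a finite local system of $\Z/n$-modules stays non-zero on some ring of $S$-integers. For $n = 2$ this is false.
\end{abstract}

\section{Introduction}
\subsection{Specializing cohomology classes}
Hilbert's irreducibility theorem is a statement about cohomology in degree one. It implies that a non-trivial finite torsor over a smooth variety over a number field remains non-trivial at some algebraic point. Much of arithmetic takes place one degree higher, where one finds ideal classes, Brauer classes and the obstructions to embedding problems. To show that such a class survives specialization one usually has to produce non-trivial elements in class groups, and no general substitute for Hilbert's theorem has been available. This paper provides one.

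\begin{mydef}
An \emph{arithmetic curve} on a scheme $\cX$ is a morphism $P: B \to \cX$, where $B$ is a dense open subscheme of $\Spec O_F$ for some number field $F$.
\end{mydef}

The most concrete form of our result concerns embedding problems.

\begin{corollary}
\label{cEmbedding}
Let $n$ be odd, and let $\cX$ be connected, smooth and quasi-projective over $\Z[1/n]$. Let $\widetilde{\Gamma} \to \Gamma$ be a surjection of finite groups whose kernel is abelian and killed by $n$. Then a continuous homomorphism $\pi_1(\cX) \to \Gamma$ lifts to $\widetilde{\Gamma}$ if and only if, for every arithmetic curve $B \to \cX$, the induced homomorphism $\pi_1(B) \to \Gamma$ lifts to $\widetilde{\Gamma}$.
\end{corollary}

It is essential to test on the rings rather than on their fraction fields. Fields suffice for Brauer classes on the line, by work of Fein--Saltman--Schacher \cite{FSS}. On a pointed curve of positive genus, however, the Brauer classes coming from the Tate--Shafarevich group of the Jacobian vanish at every closed point. Classes that vanish at all closed points have been studied by Harari--Szamuely \cite{HS}, who obtained finiteness theorems as well as non-trivial examples for tori.

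The closest earlier work concerns a question of Agboola--Pappas \cite{AP}: does a non-trivial line bundle on a proper arithmetic variety pull back to a non-trivial ideal class at some algebraic point? Gillibert--Levin \cite{GL} addressed this for torsion line bundles, which come from $H^1$ by Kummer theory, and Gillibert \cite{Gil} treated line bundles of degree zero on certain hyperelliptic curves. Line bundles account for a subgroup of $H^2(\cX, \mu_n)$. Our main theorem deals with all of $H^2$, in every dimension and with arbitrary monodromy.

\begin{theorem}
\label{tMain}
Let $n \geq 2$, let $\cX$ be smooth and quasi-projective over $\Z[1/n]$, and let $M$ be a finite locally constant sheaf of $\Z/n$-modules on $\cX$. Suppose that $\eta \in H^2(\cX, M)$ satisfies $P^\ast \eta = 0$ for every arithmetic curve $P$ on $\cX$.

Then $4\eta = 0$. In particular, $\eta = 0$ if $n$ is odd. If $\cX_\Q$ is a scheme over a totally imaginary number field, then $2\eta = 0$.
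\end{theorem}

The factor $2$ in the last assertion cannot be removed.

\begin{theorem}
\label{tTwo}
There exist a smooth quasi-projective scheme $\cX$ over $\Z[i, 1/2]$, a finite locally constant sheaf $M$ of $\FF_2$-vector spaces, and a non-zero class in $H^2(\cX, M)$ that vanishes on every arithmetic curve.
\end{theorem}

This class is the obstruction to making an extraspecial $2$-group Galois equivariant. It is non-zero by a theorem of Griess \cite{Griess}. Closely related theta groups appear in the work of Morgan--Smith \cite{MS}, and their obstruction classes in that of Laga \cite{Laga}. We do not determine the full group of undetected classes for even $n$, and it would be interesting to know whether theta groups explain all of it.

\subsection{Method of proof}
Suppose that $\eta$ is trivial on every arithmetic curve. We would like to glue the trivializations, in the spirit of Wiesend's approach to higher class field theory \cite{Wiesend, KS}. The difficulty is that our hypothesis only concerns regular curves. It says nothing about whether two trivializations agree where the curves meet.

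By Poitou--Tate duality, this disagreement is measured by a number $I$ attached to a union of curves carrying a class $\xi \in H^1(-, M^\ast)$ whose residues cancel at the intersection points. If $\xi$ is unramified, then $I$ vanishes. We therefore deform the curves together with $\xi$ until the ramification disappears, and we show that $I$ only changes by a unit along the way. The invariance comes from a cochain formula of Cassels--Tate type.

The deformations are first built $\ell$-adically, out of the relations that define Suslin homology of rational curves \cite{SV}. They are not small, so approximation alone does not make them global. We overcome this by passing to a multiple that is small in a generalized Jacobian, a device borrowed from Moret-Bailly \cite{MB}. In the local construction we work with the difference of $\xi$ and $-\xi$, viewed as cycles, in order to cancel the terms that are quadratic in $\xi$. This is where the factor $2$ enters.

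\subsection{Applications}
An Azumaya algebra can be non-trivial in the Brauer group and yet split over every number field point, as in the example above. Theorem \ref{tMain} shows that its specializations nevertheless remember this, as orders.

\begin{corollary}
\label{cAzumaya}
Let $n$ be odd, let $\cX$ be smooth and quasi-projective over $\Z[1/n]$, and let $\mathcal{A}$ be an Azumaya algebra of degree $n$ on $\cX$ with non-zero Brauer class. Then there is an arithmetic curve $P: B \to \cX$ such that $P^\ast \mathcal{A}$ is not isomorphic to $\mathrm{Mat}_n(\cO_B)$.
\end{corollary}

\subsection{Layout of the paper}
Section \ref{sBackground} collects the tools that we need. Theorem \ref{tMain} is proved in Section \ref{sCycles}, where the main step is the deformation argument of Theorem \ref{tDeform}. Its local input is supplied by Theorem \ref{tLocal}. Section \ref{sRest} contains the proofs of the corollaries and of Theorem \ref{tTwo}.

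\section{Background theory}
\label{sBackground}
All cohomology of schemes is \'etale. We put $M^\ast := \Hom(M, \mu_n)$ and $M^\vee := \Hom(M, \Z/n) = \Hom(\mu_n, M^\ast)$.

\subsection{Trivializations}
We compute cohomology with Godement complexes, formed with the points with values in a fixed large algebraically closed field of each characteristic. These complexes are functorial and carry cup products. For a finite morphism $g$, the natural map from the cochains of $g_\ast M$ to those of $M$ is a quasi-isomorphism compatible with base change.

Fix a cocycle representing $\eta$. A \emph{trivialization} of $\eta$ over an $\cX$-scheme $Y$ is a cochain $\tau$ on $Y$ with $d\tau = \eta$, taken modulo coboundaries. If trivializations exist, they form a torsor under $H^1(Y, M)$. Equivalently, they are the isomorphism classes of objects over $Y$ of the $M$-gerbe attached to $\eta$.

\subsection{Duality}
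Let $L$ be a finite extension of $\Q_\ell$ with $\ell \nmid n$, let $\pi$ be a uniformizer, and suppose that $M$ is unramified over $L$. For $m \in (M^\vee)^{G_L}$ and $a \in L^\times$, write $m(a) \in H^1(L, M^\ast)$ for the image under $m$ of the Kummer class of $a$. Every $\xi \in H^1(L, M^\ast)$ can be written uniquely as $\upsilon + m(\pi)$ with $\upsilon$ unramified. We call $m$ the \emph{residue} of $\xi$. For a suitable normalization of the invariant maps, the Tate pairing is given by
\begin{equation}
\label{eTate}
\langle c, \xi \rangle = m(c(\Frob)) \in \Z/n \quad \text{for } c \in H^1_{\mathrm{nr}}(L, M).
\end{equation}

\begin{lemma}
\label{lPT}
Let $F$ be totally imaginary, let $B \subseteq \Spec O_F[1/n]$ be a dense open subscheme, and let $M$ be locally constant on $B$. A family $(c_z) \in \prod_{z \in B} H^1(z, M)$, indexed by the closed points, comes from $H^1(B, M)$ if and only if $\sum_z \langle c_z, \xi \rangle = 0$ for every $\xi \in H^1(F, M^\ast)$ that vanishes at the places outside $B$.
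\end{lemma}

\begin{proof}
Necessity is global reciprocity. Conversely, the functional $\xi \mapsto \sum_z \langle c_z, \xi \rangle$ factors through the image of $H^1(F, M^\ast)$ in $\bigoplus_{v \notin B} H^1(F_v, M^\ast)$. By local duality we can therefore complete $(c_z)$ to an adelic class orthogonal to $H^1(F, M^\ast)$. This class is global by the Poitou--Tate sequence \cite[Theorem I.4.10]{Milne}, and it is unramified on $B$.
\end{proof}

\subsection{Class field theory}
Let $\varphi$ be a homomorphism from the zero-cycles of a scheme $\cV$ to a finite abelian group. We say that $\varphi$ \emph{is a character} if there is a continuous homomorphism $\chi$ on $\pi_1(\cV)$ with $\chi(\Frob_x) = \varphi(x)$ for every closed point $x$.

\begin{lemma}
\label{lWiesend}
Let $\cV$ be connected, regular, separated, flat and of finite type over $\Z$. If $\varphi$ becomes a character on the normalization of every closed integral curve in $\cV$, then $\varphi$ is a character.
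\end{lemma}

\begin{proof}
The map $\varphi$, together with the local components at infinity of the characters on the curves, defines a continuous homomorphism on Wiesend's class group of $\cV$. By the main theorem of \cite{KS}, the quotient of this group by its identity component is $\pi_1^{\mathrm{ab}}(\cV)$.
\end{proof}

\subsection{Families over a disc}
We write $L\langle t \rangle$ for the ring of analytic functions on the closed unit disc over $L$.

\begin{lemma}
\label{lBrauer}
Let $L/\Q_\ell$ be finite with $\ell \nmid n$, and let $\beta \in H^2(L\langle t \rangle, \mu_n)$. Then $\inv \beta(0) = \inv \beta(1)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field. The residue of $\beta$ along the special fibre of the regular scheme $\Spec O_L\langle t \rangle$ lies in $H^1(\A^1_\kappa, \Z/n) = H^1(\kappa, \Z/n)$. The sections $t = 0$ and $t = 1$ are transversal to this fibre, so $\beta(0)$ and $\beta(1)$ have the same residue.
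\end{proof}

\begin{lemma}
\label{lNilpotent}
Let $G$ be a semiabelian variety over $\Q_\ell$, and let $j \in G(\Q_\ell\langle t \rangle)$ satisfy $j(0) = 0$. Then $\ell^e j \to 0$ uniformly on the disc as $e \to \infty$.
\end{lemma}

\begin{proof}
Let $\mathcal{N}$ be the N\'eron lft-model of $G$ \cite[Section 10.2]{BLR}. The regular $\Z_\ell$-algebra $\Z_\ell\langle t \rangle$ is a filtered colimit of smooth ones by N\'eron--Popescu desingularization. Hence $j \in \mathcal{N}(\Z_\ell\langle t \rangle)$. Its reduction is a morphism $\A^1 \to \mathcal{N}_{\FF_\ell}$ through the origin. A semiabelian variety admits no non-constant map from $\A^1$, so this morphism lands in a unipotent subgroup and is killed by some $\ell^c$. Then $\ell^c j$ lies in the formal group, with coordinates in $\ell \Z_\ell\langle t \rangle$, and multiplication by $\ell$ is contracting there.
\end{proof}

Let $Y$ be a smooth affine curve over $\Q$, not necessarily connected. By an \emph{$\ell$-adic family} on $Y$ we mean an effective divisor in $Y \times \Spec \Q_\ell\langle t \rangle$ that is finite and flat over $\Q_\ell\langle t \rangle$.

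\begin{lemma}
\label{lMove}
Let $Y' \to Y$ be a finite \'etale surjection, let $Z$ be an effective divisor on $Y$, and let $\cL$ be a finite set of primes. For $\ell \in \cL$, let $Z_\ell$ be an $\ell$-adic family with $Z_\ell(0) = Z$. Then there is a reduced divisor $Z'$, disjoint from $Z$, over which $Y'$ has a section, and which has the following property.

For any prescribed precision, there exist a product $N$ of powers of primes in $\cL$, an effective divisor $\cZ \subseteq Y \times \A^r_\Q$ that is finite and flat over $\A^r_\Q$, and points $s_\ell \in \Q_\ell\langle t \rangle^r$ with $s_\ell(0) = 0$ such that:
\begin{enumerate}
\item[$(i)$] the fibre $\cZ_0$ is $NZ + Z'$;
\item[$(ii)$] $s_\ell^\ast \cZ = NZ_\ell + Z'_\ell$, where $Z'_\ell$ is uniformly close to $Z'$ with the prescribed precision;
\item[$(iii)$] every neighborhood of $s_\ell(1)$ in $\Q_\ell^r$ contains a non-empty open set of points $s$ for which $\cZ_s$ is reduced, and arises from $\cZ_{s_\ell(1)}$ by replacing each point of multiplicity $e$ by $e$ nearby points with the same residue field.
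\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline{Y}$ be the smooth completion, with reduced boundary $\partial$. By \cite{Poonen}, each component of $Y$ has infinitely many closed points over which $Y'$ has a section. Let $Z'$ be a sum of such points, of large degree on each component.

Let $\Pic(\overline{Y}, \partial)$ be the scheme of line bundles trivialized along $\partial$. Its identity component $G$ is semiabelian. The Abel--Jacobi map from effective divisors on $Y$ to $\Pic(\overline{Y}, \partial)$ is smooth in large degree, and its fibre through a divisor $E$ is the affine space $1 + H^0(\overline{Y}, \cO(E - \partial))$. By Lemma \ref{lNilpotent}, we can choose $N$ such that $N[Z_\ell - Z] \in G(\Q_\ell\langle t \rangle)$ is as small as we like for all $\ell \in \cL$. A local analytic section of the Abel--Jacobi map through $Z'$ then gives a family $Z'_\ell$ close to $Z'$ with
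$$
Z'_\ell(0) = Z', \qquad [NZ_\ell + Z'_\ell] = [NZ + Z'].
$$
Taking for $\A^r$ the fibre through $NZ + Z'$, with its universal divisor, we obtain $(i)$ and $(ii)$.

For $(iii)$, we move the points of $\cZ_{s_\ell(1)}$, repeated according to multiplicity, within their residue fields. Since $Z'_\ell(1)$ is reduced and the Abel--Jacobi map is smooth there, the motions that preserve the class form an $\ell$-adic manifold of dimension $r$. It maps to $\Q_\ell^r$ with finite fibres. The general fibre of $\cZ$ is reduced by Bertini's theorem, so there are arbitrarily small motions giving reduced divisors. Krasner's lemma provides the open set.
\end{proof}

\section{Cycles with coefficients}
\label{sCycles}
In this section we prove Theorem \ref{tMain}. Theorem \ref{tGlue} and Lemma \ref{lConsistent} reduce it to the vanishing of an invariant of balanced cycles. Theorem \ref{tDeform} shows that this invariant vanishes on cycles that can be resolved locally, and Theorem \ref{tLocal} constructs the local resolutions.

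\subsection{Reduction steps}
It suffices to prove the last assertion of Theorem \ref{tMain}. Indeed, we may assume that $n$ is a power of a prime $p$. Let $k = \Q(\zeta_p)$ if $p$ is odd and $k = \Q(i)$ if $p = 2$. The last assertion for the \'etale cover $\cX \otimes O_k$, followed by corestriction, gives $2[k : \Q]\eta = 0$, which implies the first.

From now on, $X := \cX_\Q$ is a scheme over a totally imaginary number field $k$, and $\eta$ vanishes on every arithmetic curve. By Jouanolou's trick we may replace $\cX$ by an affine torsor under a vector bundle, which does not change its cohomology. So we assume that $\cX$ is affine and connected, of relative dimension $d$.

Since finite fields have cohomological dimension one, $\eta$ has a trivialization $\tau_x$ over each closed point $x$ of $\cX$.

\begin{mydef}
The family $(\tau_x)$ is \emph{consistent} if every arithmetic curve $P: B \to \cX$ carries a trivialization that restricts to the pullback of $\tau_{P(z)}$ at every closed point $z \in B$.
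\end{mydef}

\begin{theorem}
\label{tGlue}
If $\eta$ admits a consistent family, then $\eta = 0$.
\end{theorem}

\begin{proof}
Choose a dense affine open $\cU \subseteq \cX$ and a connected finite \'etale Galois cover $\cV \to \cU$, with group $\Gamma$, over which $M$ is constant and $\eta$ has a trivialization $\tau'$. For a closed point $y \in \cV$ above $x$, put
$$
\varphi(y) := (\tau_x - \tau')(\Frob_y) \in M,
$$
and extend $\varphi$ to zero-cycles. By consistency, $\varphi$ is a character on every arithmetic curve $P: B \to \cV$. Hence
\begin{equation}
\label{eHorizontal}
\varphi(P_\ast \dv a) = 0 \quad \text{if } a \in F^\times \text{ is an $n$-th power at all places outside } B.
\end{equation}
We will show that $\varphi$ is a character, descend $\tau'$ to $\cU$, and finally extend it to $\cX$.

\subsubsection*{Vertical curves}
Let $C$ be the normalization of a closed curve in $\cV \otimes \FF_\ell$. By class field theory for $C$, the map $\varphi$ is a character on $C$ provided that $\varphi(\dv f) = 0$ for every non-constant function $f$ that equals $1$ at the points at infinity. Fix such an $f$ and remove $f^{-1}(1)$ from $C$. Then $\bar{g} := f/(f - 1)$ is a finite map $C \to \A^1$, and $\dv f = \bar{g}^\ast(0) - \bar{g}^\ast(1)$.

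By \cite[Tags 07M7 and 07M8]{Stacks}, there is a connected smooth affine relative curve $\cC$ over $\Z[1/n]$ with $\cC \otimes \FF_\ell = C$, and a morphism $\cC \to \cV$ extending the given one. Lift $\bar{g}$ to $g \in \cO(\cC)$, and let $Z$ be the divisor of $g$ on $\cC_\Q$. The image of $\cO(\cC)$ in $\cO(Z_{\mathrm{red}})$ has finite index in its normalization. So by strong approximation there is
$$
\lambda \in \ell(1 + \ell \cO(\cC))
$$
that is a non-zero $n$-th power at every finite place of $Z_{\mathrm{red}}$ not centered on $\cC$. Let $Y \subseteq \cC_\Q$ be the locus where $\lambda \neq 0$.

Via $t \mapsto g$, the $\ell$-adic completion of $\cO(\cC)$ is finite and free over $\Z_\ell\langle t \rangle$, and $\lambda/\ell$ is a unit in it. This gives an $\ell$-adic family on $Y$, whose fibre at $0$ is the part of $Z$ that specializes into $C$. Adding the rest of $Z$ as a constant family, we get a family $Z_\ell$ with $Z_\ell(0) = Z$. Apply Lemma \ref{lMove} with $\cL = \{\ell\}$ and $Y' = Y[\lambda^{1/n}]$.

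Let $T \ni \ell$ be a finite set of primes such that $\cZ$ spreads out to a finite flat scheme over $\A^r_{\Z[1/T]}$ that maps to $\cC$ and on which $\lambda$ is a unit. Choose $s \in \Z[1/T]^r$ close to $s_\ell(1)$ at $\ell$ and close to $0$ at the other primes of $T$. For a divisor $E$ on $Y$, write $\dv(\lambda|E)$ for the zero-cycle on $\cC$ defined by the valuations of $\lambda$ at the places of $E$ centered on $\cC$, counted with multiplicity. Then $\lambda$ is an $n$-th power at all places of $\cZ_s$ not centered on $\cC$, and
$$
\dv(\lambda|\cZ_s) - N \dv(\lambda|Z) \equiv N\big(\bar{g}^\ast(1) - \bar{g}^\ast(0)\big) \bmod n.
$$
Indeed, the primes outside $T$ do not contribute, and $\lambda$ is an $n$-th power near $Z'$. The moving part of $Z_\ell$ contributes $\bar{g}^\ast(a)$ at $t = a$. All other contributions cancel, as the center of a point and the absolute value of $\lambda$ are locally constant. Since $N$ is a power of $\ell \nmid n$, equation \eqref{eHorizontal} gives $\varphi(\dv f) = 0$.

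By Lemma \ref{lWiesend}, $\varphi$ is a character. Adding it to $\tau'$, we may assume that $\tau'$ agrees with $(\tau_x)$ at every closed point of $\cV$.

\subsubsection*{Descent}
For $\gamma \in \Gamma$, the character $\gamma^\ast \tau' - \tau'$ kills all Frobenius elements, so it vanishes by Chebotarev's theorem. View $\tau'$ as an object of the gerbe. The pairs consisting of an element $\gamma$ and an isomorphism $\gamma^\ast \tau' \cong \tau'$ form an extension $\widetilde{\Gamma}$ of $\Gamma$ by $M$. Its splittings, which are finite in number, are the descent data for $\tau'$.

Let $\Sigma$ be a finite set of closed points of $\cU$. We claim that there is an arithmetic curve $B \to \cU$ such that $B' := B \times_\cU \cV$ is connected, and such that each $x \in \Sigma$ is the image of a point with the same residue field. Choose $u: \cU \to \A^d$ \'etale at $\Sigma$. Choose a number field $F_0$, linearly disjoint from the field of constants of $\cV_\Q$, with distinct places $v_x$ having residue field $\kappa(x)$. By Hilbert's theorem with weak approximation, there is a point of $\A^d(F_0)$ that reduces to $u(x)$ at each $v_x$ and whose fibre in $\cV$ is the spectrum of a field. Its fibre in $\cU$ gives $B$, by Hensel's lemma.

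Let $\tau_B$ be a trivialization on $B$ as in the definition of consistency. It is isomorphic to $\tau'$ over $B'$, again by Chebotarev's theorem. Since $B'$ is connected, isomorphisms $\gamma^\ast \tau' \cong \tau'$ over $B'$ extend uniquely to $\cV$. So $\tau_B$ determines a splitting of $\widetilde{\Gamma}$, and the resulting trivialization over $\cU$ restricts to $\tau_x$ for all $x \in \Sigma$. As $\Sigma$ grows, one of the finitely many splittings must always work. We obtain a trivialization $\tau_\cU$ that restricts to $\tau_x$ at every closed point of $\cU$.

\subsubsection*{Extension}
Put $D := \cX - \cU$. The pair $(\eta, \tau_\cU)$ defines a class in $H^2_D(\cX, M)$ that maps to $\eta$. By purity, this class is given by one section of $M(-1)$ over a dense open subset of each divisorial component of $D$, and it suffices to show that each section vanishes at one closed point $x$.

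Choose an arithmetic curve $B$ that meets the component transversally at $x$, in a point $z$. For a vertical component, take a curve that is unramified at $z$. For a horizontal component with local equation $f$, take $x$ in its smooth locus over $\Z$ and take a curve on which $f = \ell$, where $\ell$ is the residue characteristic. Let $\tau_B$ be given by consistency. On the preimage of $\cU$ in $B$, the class $\tau_\cU - \tau_B$ vanishes at every closed point. It therefore dies on any finite \'etale cover of $B$ that trivializes $M$, and so it is unramified at $z$. Its residue at $z$ is the value at $x$ of our section, up to sign. Hence the section vanishes, and $\eta = 0$.
\end{proof}

We now describe the obstruction to finding a consistent family.

\begin{mydef}
A \emph{cycle} $\fc = (B, P, \xi)$ consists of a finite disjoint union $P: B \to \cX$ of arithmetic curves, with ring of rational functions $F$, and a class $\xi \in H^1(F, M^\ast)$ that vanishes at all places outside $B$. Its \emph{boundary} $\partial \fc \in \bigoplus_x H^1(x, M)^\vee$ has components
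$$
\partial_x \fc: c \mapsto \sum_{P(z) = x} \langle c, \xi \rangle_z.
$$
We call $\fc$ \emph{balanced} if $\partial \fc = 0$. Cycles are added by disjoint union, and $\fc^- := (B, P, -\xi)$.
\end{mydef}

Fix any family $(\tau_x)$. Given a cycle, choose a trivialization $\tau_B$ over $B$ and put
$$
I(\fc) := \sum_{z \in B} \langle \tau_B - \tau_{P(z)}, \xi \rangle_z \in \Z/n.
$$
Only the places where $\xi$ ramifies contribute, and the sum does not depend on $\tau_B$ by Lemma \ref{lPT}.

\begin{lemma}
\label{lConsistent}
If $2I(\fc) = 0$ for every balanced cycle $\fc$, then $2\eta = 0$.
\end{lemma}

\begin{proof}
Replacing $\eta$ and $\tau_x$ by their doubles, we may assume that $I$ vanishes on balanced cycles, and we must show that $\eta = 0$. If $\partial \fc = \partial \fc'$, then $\fc + (n - 1)\fc'$ is balanced. So $I$ factors through a homomorphism on the image of $\partial$. Extend it to $\bigoplus_x H^1(x, M)^\vee$. The extension is given by a family $(c_x) \in \prod_x H^1(x, M)$. After replacing $\tau_x$ by $\tau_x + c_x$, the invariant $I$ vanishes on all cycles. By Lemma \ref{lPT}, the new family is consistent, and Theorem \ref{tGlue} applies.
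\end{proof}

Our second reduction step requires some local terminology. Let $x$ be a closed point of residue characteristic $\ell$. Then
$$
\widehat{\cO}_{\cX, x} \cong O_K[[u_1, \dots, u_d]],
$$
with $K/\Q_\ell$ unramified. A point of $X$ with values in an affinoid $\Q_\ell$-algebra lies \emph{in the tube of $x$} if it comes from a continuous homomorphism on $\widehat{\cO}_{\cX, x}$. On such points $M$ is pulled back from $K$, and $\eta$ is trivialized by the unique extension of $\tau_x$ to $\widehat{\cO}_{\cX, x}$.

\begin{mydef}
A \emph{germ} at $x$ is an isomorphism class of triples $(L, y, \xi)$, where $L/\Q_\ell$ is a finite extension, $y \in X(L)$ lies in the tube of $x$, and $\xi \in H^1(L, M^\ast)$. A \emph{configuration} at $\ell$ is a finite sum of germs at points above $\ell$. It is \emph{unramified} if all its classes $\xi$ are.

A \emph{homotopy} consists of:
\begin{itemize}
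\item an affinoid domain $\Delta$ in the $h$-line over $\Q_\ell$;
\item a map $y: \Delta \to X$ sending each connected component into a tube, and a class $\xi \in H^1(\cO(\Delta), M^\ast)$;
\item a polynomial $p \in \Q_\ell[t][h]$, monic in $h$, whose roots lie in $\Delta$ for all $|t| \leq 1$, and such that $p(0, h) p(1, h)$ is separable.
\end{itemize}
Restricting $(y, \xi)$ to the roots of $p(0, h)$ and of $p(1, h)$ gives two configurations, which we call \emph{homotopic}. A configuration is \emph{resolvable} if a finite chain of homotopies joins it to an unramified one.
\end{mydef}

A cycle has a configuration at every prime $\ell$, formed by the points of $B$ above $\ell$. We record four properties of homotopies.

\begin{enumerate}
\item[$(H1)$] We may use the $h$-line over any finite extension $L = \Q_\ell(\alpha)$. Indeed, for large $c$ the map $h \mapsto \alpha + \ell^c h$ identifies an affinoid domain over $L$ with one over $\Q_\ell$. Being homotopic is reflexive and symmetric. It is also compatible with sums, as domains can be made disjoint by translation.
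\item[$(H2)$] If $c$ is homotopic to $c'$, then so is every configuration obtained from $c$ by a sufficiently small change of the points $y$. To see this, add small interpolation polynomials in $h$ to the coordinates $u_i$ of $y$.
\item[$(H3)$] If we work over $L$ and $y$ is constant, then separability may be dropped, provided that roots are counted with multiplicity. Indeed, $\xi$ is locally constant, so we may perturb $p$ to separate the roots at both ends without changing their residue fields.
\item[$(H4)$] If $L'/L$ has degree $e$, then $e \cdot (L, y, \xi)$ is homotopic to $(L', y, \xi)$: take $y$ and $\xi$ constant, and interpolate linearly between a split and an irreducible polynomial. Taking $L'/L$ totally ramified of degree $n$, we see that $n$ times any configuration is resolvable.
\end{enumerate}

\begin{theorem}
\label{tDeform}
If all configurations of a cycle $\fc$ are resolvable, then $I(\fc) = 0$.
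\end{theorem}

\begin{proof}
Write $\fc = (B, P, \xi)$. Let $\cL$ be a non-empty finite set of primes, not dividing $n$, outside of which $\fc$ is unramified. Suppose that its configuration at each $\ell \in \cL$ is homotopic to $c'_\ell$. We will construct an integer $N$ coprime to $n$ and a cycle $\fc'$ such that:
\begin{enumerate}
\item[$(D1)$] $\fc'$ is unramified outside $\cL$, and its configuration at $\ell \in \cL$ is the sum of an unramified configuration and of $N$ configurations that are as close to $c'_\ell$ as we like;
\item[$(D2)$] $I(\fc') = N \cdot I(\fc)$.
\end{enumerate}
Since $I$ vanishes on unramified cycles, the theorem then follows from $(H1)$ and $(H2)$ by induction on the length of the chains. Denote the given homotopies by $(\Delta_\ell, y_\ell, \xi_\ell, p_\ell)$.

\subsubsection*{Construction of a curve}
View $M$ as a finite \'etale $X$-scheme, and let $Q$ be the Weil restriction of $\mathbb{G}_m$ from $M$ to $X$. It contains $M^\ast$. The quotient $W := Q/M^\ast$ is smooth and affine over $\Q$, and the torsor $Q \to W$ defines a class $\xi_W \in H^1(W, M^\ast)$. A pair consisting of a point of $X$ and a class in $H^1(-, M^\ast)$ lifts to a point of $W$ whenever $H^1(-, Q)$ vanishes, and the lifts then form one orbit under $Q$.

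This applies over fields. It also applies over $\Delta_\ell$. Indeed, $\Delta_\ell \times_X M$ is a disjoint union of affinoid domains in affine lines, and these have trivial Picard group, because each closed point is cut out by its minimal polynomial. So we may lift $(y_\ell, \xi_\ell)$ to a map $\phi_\ell: \Delta_\ell \to W$.

We call the components of $\Delta_\ell$ \emph{inner}. For each place $v \mid \ell$ of $F$ outside $B$, we add to $\Delta_\ell$ a small \emph{outer} disc over $F_v$, on which $\phi_\ell$ is a constant lift of $(P, \xi)$, and we multiply $p_\ell$ by the minimal polynomial of its center. Now
$$
F \otimes \Q_\ell = \Q_\ell[h]/(p_\ell(0, h)).
$$
If $\theta_\ell$ is the image of $h$, then $\phi_\ell(\theta_\ell)$ lifts $(P, \xi)$. Choose a generator $\theta$ of $F$ close to all $\theta_\ell$. By weak approximation for $Q$, choose a lift $w \in W(F)$ of $(P, \xi)$ close to all $\phi_\ell(\theta_\ell)$.

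Embed $W$ in some $\A^b$. Rational functions with poles outside $\Delta_\ell$ are dense in $\cO(\Delta_\ell)$. Hence there is a rational map $\psi: \A^1 \dashrightarrow \A^b$ over $\Q$ that is uniformly close to $\phi_\ell$ on $\Delta_\ell$ for all $\ell \in \cL$. After adding a small interpolation polynomial, we have $\psi(\theta) = w$.

To return to $W$, we use an algebraic tubular neighborhood. Choose a complement $\mathcal{E}$ to the tangent bundle of $W$ in that of $\A^b$. The map $\mathcal{E} \to \A^b$, $(a, \nu) \mapsto a + \nu$, is \'etale on an open set $U$ containing the zero section. Let $Y$ be the pullback of $U \to \A^b$ along $\psi$. It is \'etale over $\A^1$, so it is a smooth affine curve. The projection $\mathcal{E} \to W$ provides it with a map to $X$ and a class $\xi_Y \in H^1(Y, M^\ast)$. The pair $(w, \theta)$ embeds $Z := \Spec F$ in $Y$.

By Hensel's lemma, $\psi|_{\Delta_\ell}$ has a unique lift to $U$ close to $\phi_\ell$. This identifies $\Delta_\ell$ with an affinoid domain of $Y$ containing $Z \otimes \Q_\ell$, on which the map to $W$ is close to $\phi_\ell$. In particular, inner components still map into tubes, and $\xi_Y$ vanishes on the outer ones. If $p_\theta$ is the minimal polynomial of $\theta$, then the roots of
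$$
p_\ell(t, h) + (1 - t)\big(p_\theta(h) - p_\ell(0, h)\big)
$$
lie in $\Delta_\ell$. They define an $\ell$-adic family $Z_\ell$ on $Y$ with $Z_\ell(0) = Z$. The inner part of $Z_\ell(1)$ gives a configuration close to $c'_\ell$.

\subsubsection*{Construction of the new cycle}
Apply Lemma \ref{lMove}, with $Y'$ the torsor of class $\xi_Y$. Thus $\xi_Y$ vanishes on $Z'$, and hence $v$-adically near $Z'$ for every $v$. For $\ell \in \cL$, let $V_\ell$ be the union of $\Delta_\ell$ and of small outer discs around the points of $Z'$ outside $\Delta_\ell$. We choose the precision so that $Z'_\ell$ stays inside $V_\ell$, in discs on which $\xi_Y$ vanishes.

Let $T$ be a finite set of primes containing $\cL$, the primes dividing $n$ or ramified in $k$, and the primes below the places outside $B$. Put $R := O_k[1/T]$. For $T$ large, $\cZ$ spreads out to a finite flat morphism
$$
g: \cZ \to \A^r_R,
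$$
with a map $\cZ \to \cX$ and a class in $H^1(\cZ, M^\ast)$ extending $\xi_Y$. For $v \in T - \cL$, let $V_v$ be a disjoint union of discs around the points of $(Z \cup Z') \otimes \Q_v$, so small that $M$ and $\xi_Y$ are constant on each of them. The discs at points of $B$ are inner, and we take them to map into tubes. The others are outer.

Let $\Omega_v$ be a small polydisc around $0$ in $\A^r_{\Q_v}$ if $v \in T - \cL$. If $\ell \in \cL$, let $\Omega_\ell$ be the product of the unit disc with a small polydisc, mapped to $\A^r$ by $(t, a) \mapsto s_\ell(t) + a$. Over $\Omega_v$ the divisor $\cZ$ is supported in $V_v$, and so it splits into an inner and an outer part. On the inner part, $\eta$ has the trivialization $\tau_v$ coming from the tubes. On the outer part, $\xi_Y$ vanishes.

Suppose that $s \in \Z[1/T]^r$ is the image of a point $\omega_v \in \Omega_v(\Q_v)$ for every $v \in T$. The components of the generic fibre of $\cZ_s$, repeated according to multiplicity, then form a cycle $\fc_s$. Its closed points are the places outside $T$ and the places in the inner parts. For $s = 0$ and $\omega_v = 0$, this is the sum of $N\fc$ and a cycle with zero class, so
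\begin{equation}
\label{eStart}
I(\fc_0) = N \cdot I(\fc).
\end{equation}
By strong approximation, we can choose $s$ arbitrarily close to $0$ at $T - \cL$, and arbitrarily close to $s_\ell(1)$, inside the open set of Lemma \ref{lMove}$(iii)$, at each $\ell \in \cL$. We take $\omega_\ell$ with $t = 1$ and put $\fc' := \fc_s$. This cycle satisfies $(D1)$ by construction.

\subsubsection*{Verification of $(D2)$}
The norm gives a pairing $g_\ast M \otimes g_\ast M^\ast \to \mu_n$ that commutes with base change. Represent $\eta$ and $\xi_Y$ by cocycles $\eta$ and $\xi$ on $\A^r_R$ with values in $g_\ast M$ and $g_\ast M^\ast$. As $k$ is totally imaginary, we have
$$
H^3(\A^r_R, \mu_n) = H^3(R, \mu_n) = 0.
$$
So $\eta \cup \xi = d\epsilon$ for some cochain $\epsilon$. Over $\cO(\Omega_v) \otimes k$ we have $\eta_{\mathrm{in}} = d\tau_v$ and $\xi_{\mathrm{out}} = d\sigma_v$ for some $\sigma_v$. Therefore
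$$
\beta_v := \epsilon - \tau_v \cup \xi_{\mathrm{in}} - \eta_{\mathrm{out}} \cup \sigma_v
$$
is a $2$-cocycle with values in $\mu_n$, which does not depend on $s$. Write $\inv_v$ for the sum of the invariants at the places of $k$ above $v$. We claim that
\begin{equation}
\label{eFormula}
I(\fc_s) = \sum_{v \in T} \inv_v \beta_v(\omega_v)
\end{equation}
for all $s$ and $(\omega_v)$ as above.

Let $\nu: B_s \to \Spec R$ be the normalization of the reduced fibre at $s$. The pairing on this fibre factors through $\nu_\ast M \otimes \nu_\ast M^\ast$, with each component weighted by its multiplicity. We may thus regard our specialized cochains as taking values in $\nu_\ast M$ and $\nu_\ast M^\ast$. Since $B_s$ is a union of arithmetic curves, we now have $\eta = d\tau$. Then $\delta := \epsilon - \tau \cup \xi$ is a cocycle on $\Spec R$, and $\sum_{v \in T} \inv_v \delta = 0$ by reciprocity. On the other hand,
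$$
\beta_v(\omega_v) - \delta = (\tau_{\mathrm{in}} - \tau_v) \cup \xi_{\mathrm{in}} - d(\tau_{\mathrm{out}} \cup \sigma_v).
$$
Take for $\tau$ the restriction of a trivialization over the curves underlying $\fc_s$. As corestriction preserves invariants, the invariant of the right hand side is the contribution of the places above $v$ to $I(\fc_s)$. The places outside $T$ contribute nothing, because $\xi$ is unramified there. This proves \eqref{eFormula}.

The function $\omega \mapsto \inv_v \beta_v(\omega)$ is locally constant on $\Omega_v(\Q_v)$, since $\beta_v$ is constant on an \'etale neighborhood of any given point. For $\ell \in \cL$, its values at $(0, 0)$ and $(1, 0)$ agree by Lemma \ref{lBrauer}. If our approximations defining $s$ are good enough, equation \eqref{eFormula} thus gives $I(\fc') = I(\fc_0)$. Now $(D2)$ follows from \eqref{eStart}.
\end{proof}

\subsection{Construction of local resolutions}
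It remains to produce homotopies. We show that balanced cycles can be resolved after a modification that doubles $I$.

\begin{theorem}
\label{tLocal}
Let $\fc$ be a balanced cycle. Then there is a cycle $\mathfrak{d}$ such that all configurations of $\fc + (n - 1)\fc^- + n\mathfrak{d}$ are resolvable.
\end{theorem}

\begin{proof}
Fix a closed point $x$, with $K$ and $\ell$ as above. Let $\mathcal{G}$ be the free $\Z/n$-module on the germs at $x$, modulo the differences of homotopic configurations. We write $\equiv$ for equality in $\mathcal{G}$ modulo the span of the unramified germs.

Multiplying the coordinates $u_i$ of a germ by $1 - h$ on the unit disc, and taking $p = h - t$, moves the germ to the point $y_0$ with $u_1 = \dots = u_d = 0$. So its class in $\mathcal{G}$ depends only on the extension $L/K$ and on $\xi$. We denote it by $[L, \xi]$, and from now on all homotopies have $y = y_0$.

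\subsubsection*{Relations from rational curves}
Let $A = L[\theta]$ be a finite \'etale $L$-algebra, let $U$ be the complement of $\Spec A$ in the $h$-line over $L$, and let $\xi \in H^1(U, M^\ast)$. A divisor $E$ on $U$ has a class $[E] \in \mathcal{G}$, obtained by restricting $\xi$. Let $\mathrm{N}(E) \in A^\times$ be the norm of $h - \theta$ along $E$. We claim that
\begin{equation}
\label{eRelation}
\deg E = 0 \ \text{ and } \ \mathrm{N}(E) \in A^{\times n} \quad \Longrightarrow \quad [E] = 0.
\end{equation}
Every element of $A$ is the value at $\theta$ of a monic polynomial of degree $\dim_L A$. So every element of $A^\times$ is the norm of a divisor of degree zero, and we may assume that $\mathrm{N}(E) = 1$. The positive and negative parts of $E$ are then defined by monic polynomials $p_0, p_1$ of the same degree with $p_0(\theta) = p_1(\theta)$. The polynomial $(1 - t)p_0 + tp_1$ takes a constant invertible value at $\theta$. Hence its roots stay in an affinoid domain of $U$ for $|t| \leq 1$, and \eqref{eRelation} follows from $(H3)$.

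\subsubsection*{Removing the unramified part}
We next show that
\begin{equation}
\label{eAffine}
[L, \xi + \upsilon] + [L, \xi - \upsilon] = 2[L, \xi] \quad \text{for unramified } \upsilon.
\end{equation}
Fix $e \geq 2$ such that the $e$-th power of Frobenius acts trivially on $M^\ast$ and on $\mu_n$. By $(H4)$ we may replace $L$ by an unramified extension of degree coprime to $n$. So we may assume that its residue field has $q > n^2 e^2$ elements.

Let $L'/L$ be unramified of degree $e$, write $O_{L'} = O_L[\theta]$, and let $a$ generate $O_{L'}^\times$ modulo $n$-th powers. Corestriction is surjective on unramified classes, so $\upsilon = \cores_{L'/L} m(a)$ for some $m \in M^\vee$. For a non-trivial multiplicative character $\chi$ of the residue field of $L'$, Weil's bound \cite{Katz} gives
$$
\Big| \sum_{h \in \FF_q} \chi(h - \theta) \Big| \leq (e - 1)\sqrt{q}.
$$
Hence there are $h_+, h_-, h_0 \in O_L$ for which $h - \theta$ equals $a$, $a^{-1}$ and $1$ modulo $n$-th powers. Applying \eqref{eRelation} to the class $\xi + \cores_{L'/L} m(h - \theta)$ and the divisor $(h_+) + (h_-) - 2(h_0)$ proves \eqref{eAffine}.

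Now let $\xi = \upsilon + m(\pi)$. Apply \eqref{eRelation} with $A = L$, $\theta = 0$, the class $-\upsilon + m(h)$ and the divisor $(\pi) + (\pi^{-1}) - 2(1)$. This gives $[L, -\xi] \equiv -[L, -\upsilon + m(\pi)]$. Together with \eqref{eAffine}, we get
$$
[L, \xi] - [L, -\xi] \equiv 2[L, m(\pi)].
$$
So the left hand side depends, modulo unramified germs, only on $L$ and on the residue $m$. We denote it by $\{L, m\}$. Note that $\{L, 0\} \equiv 0$.

\subsubsection*{Collecting the residues}
Let $L_0$ be the maximal unramified subextension of $L/K$. Then $m$ is invariant under $G_{L_0}$. Apply \eqref{eRelation} over $L_0$, with $\theta = 0$, to the class $m(h)$ and the divisor
$$
(\pi) - (\mathrm{N}_{L/L_0} \pi) - ([L : L_0] - 1)(1).
$$
We obtain $\{L, m\} \equiv \{L_0, m\}$.

Next let $A = \prod_i A_i$ be either an unramified field extension of $K$ or $K \times K$, and let $m = (m_i)$ be a section of $M^\vee$ over $A$. We claim that
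\begin{equation}
\label{eTrace}
\sum_i \{A_i, m_i\} \equiv \{K, \Tr_{A/K} m\}.
\end{equation}
Write $O_A = O_K[\theta_0]$ and $\theta := \ell^n \theta_0$, and consider the class $\cores_{A/K} m(h - \theta)$. At $h = 1$ it vanishes, and $h - \theta$ is an $n$-th power. At $h = \ell$ it has residue $\Tr m$, and $h - \theta$ equals $\ell$ modulo $n$-th powers.

For $c \in O_A^\times$, the point $h_c := \theta + \ell^{n + 1} c$ defines a divisor $E \cong \Spec A$. The element $h_c \otimes 1 - 1 \otimes \theta$ of $A \otimes_K A$ equals $\ell^{n + 1} c$ on the diagonal factor and has valuation $n$ on all other factors. Hence our class has residue $m$ on $E$. Moreover, $\mathrm{N}(E)$ equals $\ell c u$ modulo $n$-th powers, where $u$ is a unit that does not depend on $c$. Take $c = u^{-1}$. Then \eqref{eRelation} applies to $E - (\ell) - (\dim_K A - 1)(1)$. Subtracting the same relation for $-m$ gives \eqref{eTrace}.

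Let $m_z$ be the residues of $\fc$ at the points $z$ above $x$. By \eqref{eTate}, the condition $\partial_x \fc = 0$ says that $\sum_z \Tr_{\kappa(z)/\kappa(x)} m_z = 0$. Consequently
\begin{equation}
\label{eZero}
\sum_{P(z) = x} \big([F_z, \xi] + (n - 1)[F_z, -\xi]\big) \equiv \sum_{P(z) = x} \{F_z, m_z\} \equiv \{K, 0\} \equiv 0.
\end{equation}

\subsubsection*{The auxiliary cycle}
Let $\ell$ be one of the finitely many primes at which $\fc$ is ramified, and let $c$ be the configuration of $\fc + (n - 1)\fc^-$ at $\ell$. Summing \eqref{eZero} over $x$, we get an equality of configurations
$$
c + na' + \sum_i c_i' = c_{\mathrm{nr}} + nb' + \sum_i c_i,
$$
where $c_{\mathrm{nr}}$ is unramified and each $c_i$ is homotopic to $c_i'$. Add $(n - 1)\sum_i c_i'$ to both sides, and put $a := a' + \sum_i c_i'$ and $b := b' + \sum_i c_i'$. We see that $c + na$ is homotopic to $c_{\mathrm{nr}} + nb$. So $c + na$ is resolvable by $(H4)$.

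Every germ $(L, y, \xi)$ is homotopic to a germ of some cycle. Indeed, lift it to a point of the smooth variety $W$ from the proof of Theorem \ref{tDeform}, and approximate this point by one defined over a number field with completion $L$. Only finitely many places of this field are not centered on $\cX$. We kill the class $\xi_W$ at these places by a finite extension in which the given place splits.

Hence there is a cycle $\mathfrak{d}$ whose configuration at each of our primes $\ell$ contains, up to homotopy, the corresponding $a$. All other germs of $\mathfrak{d}$ occur $n$ times in $n\mathfrak{d}$, and $(H4)$ takes care of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain}]
Let $\fc$ be balanced. As $I(\fc^-) = -I(\fc)$, Theorems \ref{tDeform} and \ref{tLocal} give
$$
2I(\fc) = I\big(\fc + (n - 1)\fc^- + n\mathfrak{d}\big) = 0.
$$
By Lemma \ref{lConsistent}, we conclude that $2\eta = 0$.
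\end{proof}

\section{Proof of the corollaries and of Theorem \ref{tTwo}}
\label{sRest}

\begin{proof}[Proof of Corollary \ref{cEmbedding}]
Let $M$ be the kernel, viewed as a local system on $\cX$. The obstruction to lifting lies in $H^2(\pi_1(\cX), M)$, which injects into $H^2(\cX, M)$. If lifts exist on all arithmetic curves, then the obstruction vanishes by Theorem \ref{tMain}. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cAzumaya}]
The algebra $\mathcal{A}$ defines a $\mathrm{PGL}_n$-torsor. The obstruction $\eta \in H^2(\cX, \mu_n)$ to lifting it to $\mathrm{SL}_n$ maps to the Brauer class of $\mathcal{A}$, so $\eta \neq 0$. By Theorem \ref{tMain}, we have $P^\ast \eta \neq 0$ for some arithmetic curve $P$. The torsor is then non-trivial over $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tTwo}]
Let $E$ be an extraspecial group of order $2^7$, let $V \cong \FF_2^6$ be its quotient by the center, and let $q \in H^2(V, \FF_2)$ be the class of $E$. Let $\Gamma$ be the orthogonal group of the quadratic form $q$. Griess \cite{Griess} proved that the surjection $\mathrm{Aut}(E) \to \Gamma$ does not split. Put $G := V \rtimes \Gamma$ and $M := H^1(V, \FF_2)$, so that $M^\ast = V$. Using the Hochschild--Serre spectral sequence of $G$, we define
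$$
\eta := d_2(q) \in H^2(\Gamma, M).
$$

All differentials into the bottom row vanish, because $G \to \Gamma$ splits. So if $\eta$ were zero, then $E$ would extend to a central extension of $G$ by $\FF_2$. Conjugation in this extension would give a splitting $\Gamma \to \mathrm{Aut}(E)$. Therefore $\eta \neq 0$.

Let $\xi \in H^1(G, \Gamma; V)$ be the tautological class in relative cohomology. We claim that $\eta \cup \xi = 0$ in $H^3(G, \Gamma; \FF_2)$. Since $\Gamma$ is a retract of $G$, we may check this in $H^3(G, \FF_2)$. There the class lies in the second step of the filtration, and it is represented in $E_2^{2, 1}$ by $\eta$, which is a boundary. Hence it is inflated from $\Gamma$. As it restricts to zero on $\Gamma$, the claim follows.

Let $\Gamma$ act on an affine space over $\Z[i, 1/2]$ through two copies of the regular representation. Let $\cU$ be the locus where the action is free, and put $\cX := \cU/\Gamma$. The complement of $\cU_\mathbb{C}$ has codimension at least two, so $\cU_\mathbb{C}$ is simply connected. It follows that $\eta$ is non-zero in $H^2(\cX, M)$.

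Finally, let $B \to \cX$ be an arithmetic curve. Its function field $F$ is totally imaginary, so $H^\ast_c(B, -)$ is the cohomology of $B$ relative to the fields $F_v$ at the finite places outside $B$. An element of $H^1_c(B, V)$ is a $V$-torsor with trivializations over these fields. It is therefore the pullback of $\xi$ under a map from this pair to the pair of classifying stacks of $G$ and $\Gamma$. By the claim, its cup product with $\eta$ vanishes in $H^3_c(B, \mu_2)$. Artin--Verdier duality \cite[Corollary II.3.3]{Milne} now shows that $\eta$ vanishes on $B$.
\end{proof}

\end{document}
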